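# A heteroclinic mechanism for alternating hexagons and stripes in subharmonic waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The alternation of quasi-hexagons and beaded stripes, known from a simulation of Faraday waves, is proved to occur in the amplitude equations of the minimal hexagonal domain, for an open set of coefficients arbitrarily close to onset. Trajectories approach a heteroclinic cycle or a stable limit cycle with the observed spatio-temporal symmetry. The exchange of the two oblique modes is governed by a term of seventh order and is impossible in any lower truncation.

&nbsp;

A vertically shaken fluid interface develops standing waves, usually with a period $T$ twice that of the forcing [1]. Périnet, Juric and Tuckerman [2] simulated them in a periodic rectangle of size $2\lambda/\sqrt3\times2\lambda$, the smallest that holds hexagons. The hexagons gave way to beaded stripes with the crystallographic symmetry pmg, after which quasi-hexagons and beaded stripes alternated. The two oblique Fourier modes took turns in leading the return to quasi-hexagons, and successive rounds were related by

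$$\zeta(x,y,t)\mapsto\zeta(x_0-x,\;y+y_0,\;t+T/2),\tag{1}$$

with $y_0\approx\lambda/2$. The evidence consisted of finite runs at one parameter value. The origin of the cycle was left open, and we know of no later explanation. Here we derive this sequence of patterns, for all time, from the general amplitude equations of the domain. Our results concern those equations; we do not compute their coefficients from the Navier–Stokes equations.

The wavevectors of the domain are $(\sqrt3\,m,n)k/2$ with $k=2\pi/\lambda$. Four modes dominate in [2]: the hexagonal triad $(1,1)$, $(-1,1)$, $(0,2)$ and the bead mode $(1,0)$, of wavenumber $\sqrt3k/2$. We call their amplitudes $A,B,C,D$. If the neutral curve has a single minimum, at $k_c$, then for some $k\in(k_c,2k_c/\sqrt3)$ these four modes, and no others, become unstable together. We work at a distance $\varepsilon^2$ from this point, scaling amplitudes by $\varepsilon$ and time by $\varepsilon^{-2}$.

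Translations change the phases of the amplitudes. The shift by $T/2$ reverses all their signs, rotation by $\pi$ conjugates them, and reflection in $x$ sends $(A,B,C,D)$ to $(B,A,C,\bar D)$. Isotropy adds the hexagonal rotations on the subspace $D=0$. With $S=|A|^2+|B|^2$, the equations are

$$\begin{aligned}
\dot A={}&A(\mu-g_0|A|^2-g_1|B|^2-g_1|C|^2-g_2|D|^2)+pD^2B\\
&+\varepsilon^2\alpha\bar A\bar B^2C^2+\varepsilon^4(\gamma_1\bar A^2\bar BD^2+\gamma_2\bar B^3\bar D^2)C^2+\cdots,\\
\dot C={}&C(\mu-g_0|C|^2-g_1S-g_3|D|^2)+\varepsilon^2\alpha A^2B^2\bar C\\
&+\varepsilon^4[\beta_0|D|^2A^2B^2+\beta_1(A^3B\bar D^2+AB^3D^2)]\bar C+\cdots,\\
\dot D={}&D(\nu-g_4|D|^2-g_5S-g_6|C|^2)-qA\bar B\bar D+\cdots,
\end{aligned}\tag{2}$$

and $\dot B$ follows by reflection. All coefficients are real. The dots stand for the other permitted terms of degrees five and seven, and for an arbitrary smooth equivariant remainder $O(\varepsilon^6)$. As is customary, we take the remainder to be autonomous, since averaging removes the forcing phase to any finite order.

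We call a term *neutral* if it commutes with $C\mapsto e^{i\varphi}C$, and *locking* otherwise. Let a monomial in $\dot A$ have net exponents $(j,l,c,d)$ in $(A,B,C,D)$, conjugates counting negatively. Then $j-l+d=1$, $j+l+2c=1$, and the degree is odd, so $d$ and $c$ are even. Up to degree seven, the locking terms of $\dot A$ are therefore those displayed, the $\alpha$ term times a squared modulus, and $A^3B^2\bar C^2$. The same count shows that the $\alpha$ term is the only locking term of degree below seven in $\dot C$ or $\dot D$.

A neutral term contributes to $d|A|^2/dt$ a function of the moduli times $\mathrm{Re}(A\bar B\bar D^2)^j$, for some $j$. When $|A|=|B|$ it contributes equally to $d|B|^2/dt$, and so do the locking terms just listed, except $\gamma_1$ and $\gamma_2$. Thus, on $|A|=|B|$,

$$\frac{d}{dt}(|A|^2-|B|^2)=2\varepsilon^4\gamma\,\mathrm{Re}[(A^3B\bar D^2-AB^3D^2)\bar C^2]+O(\varepsilon^6),\qquad\gamma\equiv\gamma_1-\gamma_2.\tag{3}$$

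*In every truncation below seventh order the surface $|A|=|B|$ is invariant, and the oblique modes cannot exchange the lead.* Moreover, (1) reverses the sign of $AB\bar C$. A cycle with this symmetry therefore cannot be born in a Hopf bifurcation from hexagons, or from any steady pattern with $ABC\ne0$.

We remove the translations by making $C$ and $D$ positive. One operation preserving this choice remains: translation by $(\lambda/\sqrt3,\lambda/2)$ combined with the shift by $T/2$. It acts as $s:(A,B)\mapsto(iA,iB)$. Set $u,v=(A\pm B)/\sqrt2$ and

$$\rho=D^2,\quad w=C^2,\quad n_1+in_2=\frac{2A\bar B}{S},\quad n_3=\frac{|A|^2-|B|^2}{S},\quad\theta=\arg(u^4+v^4).$$

Here $\mathbf n$ is a unit vector, as in [3]. When $n_2n_3=0$, the product $\bar uv$ is real or imaginary, so $u^4+v^4\ne0$. Near this set, $(S,\rho,w,\mathbf n,\theta)$ are smooth coordinates modulo $s$. Where $|A|=|B|$, the angle $\theta$ is twice the triad phase $\arg(AB\bar C)$.

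Reflection in $x$ reverses $(n_2,n_3)$, and rotation by $\pi$ reverses $(n_2,\theta)$. There are thus two invariant subspaces: $n_2=\theta=0$, whose patterns have twofold rotation symmetry, and $n_3=\theta=0$, whose patterns have a mirror in $y$. They meet at $n_1=-1$, where the symmetry is pmg, and at $n_1=1$, where it is pmm.

At $\varepsilon=0$ the angle $\theta$ decouples. With $K=(g_0-g_1)S$ and $P=2p\rho$,

$$\begin{aligned}
\dot S&=S[2(\mu-g_1w-g_2\rho)-(g_0+g_1)S-Kn_3^2+Pn_1],\\
\dot\rho&=\rho[2(\nu-g_4\rho-g_5S-g_6w)-qSn_1],\\
\dot w&=2w(\mu-g_0w-g_1S-g_3\rho),\\
\dot n_1&=Kn_1n_3^2+P(1-n_1^2)-qSn_2^2,\\
\dot n_2&=n_2[Kn_3^2+(qS-P)n_1],\\
\dot n_3&=-n_3[K(1-n_3^2)+Pn_1].
\end{aligned}\tag{4}$$

Our hypothesis **(H)** on the cubic coefficients has three parts.

1. System (4) has equilibria $M_\pm$ with $n_1=\pm1$ and $S,\rho,w>0$, linearly stable in $(S,\rho,w)$. Their other eigenvalues, $e_\pm$ and $-c_\pm$, satisfy $c_\pm>e_\pm>0$. Here $e_+=qS-P$ and $c_+=P+K$ at $M_+$, while $e_-=P-K$ and $c_-=qS-P$ at $M_-$.
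2. An orbit $\Gamma_2$ runs from $M_-$ to $M_+$ in $n_2=0$, and an orbit $\Gamma_3$ returns in $n_3=0$.
3. The following convergent integral is not zero:

$$J=\int_{\Gamma_2}wSn_1\,e^{-\int_0^t(K+qSn_1)}\,dt.\tag{5}$$

Each connection joins a saddle to a sink within an invariant subspace, so (H) is an open condition.

We verify (H) for

$$\mu=g_0=1,\quad p=g_2=0.35,\quad q=1.5,\quad\nu=g_4=100,\tag{6}$$

with the other $g_j$ zero. Then $w=1$ is attracting, $K=S$, $P=0.7\rho$, and

$$\dot S=S[2-P(1-n_1)-S(1+n_3^2)],\qquad\dot\rho=\rho[200(1-\rho)-1.5Sn_1].$$

For $n_1=1$, all positive solutions tend to $(S,\rho)=(2,0.985)$. For $n_1=-1$, they tend to $S_-=0.6/1.0105$, $\rho_-=1+0.0075S_-$. Indeed, the function $1.5(S-S_-\ln S)+1.4(\rho-\rho_-\ln\rho)$ has derivative $-1.5(S-S_-)^2-280(\rho-\rho_-)^2$. Both equilibria are linearly stable in $(S,\rho)$, and

$$(e_+,c_+)\approx(2.31,\,2.69),\qquad(e_-,c_-)\approx(0.109,\,0.188).$$

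The region $S\le2.1$, $|\rho-1|\le0.02$ is forward invariant. In it, $0.686\le P\le0.714$ and $S$ cannot tend to zero.

On $n_2=0$, the quantity $V=S(1-n_1)/2$ obeys $\dot V\le V(2-2P-V)$. Hence $V\le0.628$ on the unstable manifold of $M_-$. Since $Sn_1\ge-V$,

$$\dot n_1=(1-n_1^2)(P+Sn_1)\ge0.058\,(1-n_1^2).$$

On $n_3=0$ we have $\dot S\ge S(2-2P-S)$. Hence $S\ge0.572$ on the unstable manifold of $M_+$, and

$$\dot n_1=(1-n_1^2)(P-qS)\le-0.144\,(1-n_1^2).$$

The two limit sets thus lie in $n_1=1$ and $n_1=-1$, where $M_+$ and $M_-$ are globally asymptotically stable. This gives both connections.

The exponential $\mathcal E$ in (5) vanishes at both ends of $\Gamma_2$, so $\int(K+qSn_1)\mathcal E\,dt=0$. Therefore $qJ=-\int K\mathcal E\,dt<0$, and (H) holds.

In this example $M_+$ has $|A|=|B|=|C|$. It is a hexagon with beads added, that is, a quasi-hexagon. At $M_-$ the oblique amplitudes are about $0.54$ while $C$ and $D$ are close to 1, which gives pmg beaded stripes.

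The exact hexagons, $S=2$, $w=1$, $\rho=0$, lie outside the cycle. Beads grow on them at the rate $\nu+q$ in the pmg position and at the lower rate $\nu-q$ in the pmm position. The Lyapunov function above shows that the faster instability ends at $M_-$. This saddle-to-sink connection also persists for nearby coefficients and small $\varepsilon$.

We now restore the locking terms, in either of two scalings:

- **(I)** $\alpha$ and $\gamma$ are fixed and nonzero.
- **(II)** $\alpha=\varepsilon^2$, $\gamma_1=\varepsilon\,\mathrm{sgn}J$, the $\beta_j$ are bounded, and the other locking terms of degree seven are absent.

Put $\eta_2=\varepsilon^2|\alpha|$ and $\eta_3=\varepsilon^4|\gamma|$. In both cases $\eta_3\ll\eta_2\ll1$. The equilibria and connections persist at $\theta=0$, and we keep their names and those of their eigenvalues.

By symmetry, the part of $\dot n_2$ that is even in $n_2$ is odd in both $n_3$ and $\theta$. It is therefore divisible by $\theta n_3$. Treating $\dot n_3$ and $\dot\theta$ likewise gives the exact equations

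$$\dot n_2=a_2n_2+b_2\theta n_3,\qquad\dot n_3=a_3n_3+b_3\theta n_2,\qquad\dot\theta=a_0\theta+b_0n_2n_3,\tag{7}$$

whose coefficients are smooth functions of the state. Neutral terms do not depend on $\theta$, so $a_0$ and $b_2$ are $O(\eta_2)$, together with their derivatives. By (3), only the $\gamma$ term and the remainder contribute to $\dot n_3$ at $n_3=0$. We absorb all other terms into $a_3n_3$, so that $b_3=O(\eta_3)$.

We need three leading-order values. First, for $(A,B)=e^{i\theta/4}(A_0,B_0)$ with $A_0,B_0$ real, the $\alpha$ term gives $S\dot n_2=2\varepsilon^2\alpha wA_0B_0(A_0^2-B_0^2)\sin\theta$. Second, for $|A|=|B|$, equation (3) reads $\dot n_3=-\varepsilon^4\gamma\rho wSn_2\sin\theta$. Hence

$$\frac{b_2}{\eta_2}\to\mathrm{sgn}(\alpha)\,wSn_1\ \text{ on }\Gamma_2,\qquad\frac{b_3}{\eta_3}\to-\mathrm{sgn}(\gamma)\,\rho wS\ \text{ on }\Gamma_3.\tag{8}$$

Third, the phase equations for $A=\pm B$ give the eigenvalues $-\tau_\pm=a_0(M_\pm)$:

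$$\tau_\pm=\Big[2\varepsilon^2\alpha\big(wS+\tfrac14S^2\big)+\tfrac12\varepsilon^4\rho S^2(\beta_0\pm2\beta_1)\Big]_{M_\pm}+o(\eta_2).\tag{9}$$

We write $\sigma_\pm=1+\tau_\pm/e_\pm$ and $\sigma=\sigma_+\sigma_-$. A *round* is one passage along each connection.

**Theorem 1.** *Assume (H), scaling (I) and $\alpha>0$. For every small $\varepsilon$, a nonempty open set of trajectories converges, modulo translations, to the heteroclinic cycle between $M_-$ and $M_+$, and alternates between them forever. The ratio of the durations of successive rounds tends to $\sigma=1+O(\varepsilon^2)>1$.*

*If $\gamma J>0$, the modes $A$ and $B$ lead in turn. Each round is asymptotically the image of the previous one under (1), with $y_0\to\pm\lambda/2$. If $\gamma J<0$, the same mode always leads.*

*For coefficients near (6), this open set contains points arbitrarily close to the exact hexagons.*

The rounds in Theorem 1 lengthen slowly. The next result gives strict repetition. We call a saddle *nonresonant* if the real part of no eigenvalue is a sum of two or more real parts of its eigenvalues, repetitions allowed.

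**Theorem 2.** *Assume (H) and scaling (II), and fix a small $\varepsilon$. The $\beta_j$ can be chosen so that $\tau_-=\varepsilon^4$ and $\sigma$ has any value in $[1-\varepsilon^5,1]$. For all sufficiently small $1-\sigma>0$, there is a solution with no instantaneous symmetry that passes alternately near $M_-$ and $M_+$, with $A$ and $B$ leading in turn. After a time*

$$\mathcal T=\Big(\frac1{e_+}+\frac1{e_-}\Big)\frac{\varepsilon^4\,[\,|\ln\varepsilon|+O(1)\,]}{e_-\,(1-\sigma)},\tag{10}$$

*its amplitudes are exactly their image under (1), with $y_0\mp\lambda/2$ exponentially small in $1/(1-\sigma)$.*

*If $M_\pm$ are nonresonant at $\sigma=1$, this solution is a linearly stable limit cycle modulo translations. It then persists under all small equivariant perturbations.*

Nonresonance can be arranged by an arbitrarily small change of the remainder. Linear fields cut off near $M_\pm$ move the eigenvalues independently, and the constraints $\tau_-=\varepsilon^4$ and $\sigma=1$ force no resonance at either saddle.

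Both theorems rest on one estimate. Near a saddle, let $X$ be the expanding coordinate and $Y$ the contracting one. Thus $(X,Y)=(n_2,n_3)$ at $M_+$ and $(n_3,n_2)$ at $M_-$, and we label $a$, $b$, $\eta$ and $\Gamma$ accordingly. Let $r$ be the deviation of $(S,\rho,w)$ from the saddle, in a norm that the linearized flow contracts. Let $U$ be the box $|r|,|X|,|Y|\le h$. A point of $U$ is *admissible* if $\theta\ne0$ and $\eta_X\le|X/\theta|\le L\eta_X$. Put $\ell=\ln|\theta|$ and

$$I_Y=\lim_{\varepsilon\to0}\int_{\Gamma_Y}\frac{b_Y}{\eta_Y}\,e^{\int_0^t(a_X-a_Y)}\,dt.$$

By (4), $a_2-a_3=K+qSn_1$ at $\varepsilon=0$. With (8), this gives

$$\mathrm{sgn}\,I_2=\mathrm{sgn}(\alpha J),\qquad\mathrm{sgn}\,I_3=-\mathrm{sgn}\,\gamma.\tag{11}$$

**Lemma.** *There are constants $h$, $h_1<h$ and $L$ with the following property. Let $\varepsilon$ be small, and let a trajectory start at an admissible point with $\ell=\ell_0$ sufficiently negative, depending on $\varepsilon$. It follows the outgoing connection and, at a time $t_1$, reaches an admissible point of the other saddle on the section $|X|=h_1$. The signs of $X$ and $\theta$ do not change on the way, and on arrival*

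$$\mathrm{sgn}(n_2n_3\theta)=\mathrm{sgn}\,I_Y,\qquad t_1=-\frac{\ell_0+\ln\eta_X}{e}+O(1),\qquad\ell_1=\ell_0-\tau t_1+O(\eta_2).\tag{12}$$

*Here $e$ and $\tau$ belong to the first saddle. The error bounds are uniform in $\varepsilon$ and $\ell_0$.*

*Proof.* The quantity $Z=XY/\theta$ obeys, by (7),

$$\dot\ell=a_0+b_0Z,\qquad\dot Z=(a_X+a_Y-a_0-b_0Z)Z+b_XY^2+b_YX^2.\tag{13}$$

Initially $Z=O(\eta_2)$. While this bound holds, $\dot\ell=O(\eta_2)$, and in $U$ the factor multiplying $Z$ is $e-c+O(h)+O(\eta_2)$. This is negative for small $h$, because $c>e$. The forcing is $O(\eta_2)$, so the bound on $Z$ propagates.

While $|X/\theta|\ge\eta_X$, we have $b_X\theta Y/X=O(|Y|)$. So $\ln|X/\theta|$ grows at the rate $e+O(h)+O(\eta_2)$, and this inequality also propagates. The trajectory therefore leaves $U$ within a time $O(|\ell_0|)$, during which $|\theta|\le e^{\ell_0/2}$.

Let $\delta=|r|+|X|+|Y|+|\theta|$. By symmetry, $\dot r$ equals its stable linear part plus $O(\delta^2)$. Also $\dot Y=(-c+O(h))Y+O(|\theta|)$. The exit is therefore through $|X|=h$. Up to terms $O(\max|\theta|)$, the quantities $X$, $Y$, $r$ and $Z/\eta_2$ are bounded by exponentials decaying away from the two ends of the passage. Hence

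$$\int\delta\,dt=O(1),\qquad\int|Z|\,dt=O(\eta_2).$$

Integrating $d\ln|X|/dt=e+O(\delta)$ and $\dot\ell=-\tau+O(\eta_2\delta+|Z|)$ gives the last two relations of (12). The rest of the journey takes a bounded time and affects only their error terms.

Now let $\ell_0\to-\infty$, and then $\varepsilon\to0$. With time counted from the exit, the trajectory converges on bounded intervals to $\Gamma_Y$. Solve the $Z$ equation by variation of constants. The contributions of the initial value and of $b_XY^2$ vanish in the first limit, because the time spent in $U$ diverges. The contribution of $b_YX^2$ has an exponentially bounded integrand. Dominated convergence gives

$$\frac{Y}{\eta_Y\theta}=\frac{Z}{\eta_YX}\longrightarrow X(0)\,e^{\int_0^ta_Y}\int_{-\infty}^t\frac{b_Y}{\eta_Y}\,e^{\int_0^{t'}(a_X-a_Y)}\,dt'.$$

As $t\to\infty$ the last integral tends to $I_Y\ne0$, and $a_Y$ tends to the expanding eigenvalue of the next saddle. The right side thus diverges, with the sign of $XI_Y$.

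Choose $h_1$ so small that, for both connections, the section is crossed inside the next box at a point where the right side has this sign and modulus above 2. Then take $L$ larger than twice these two moduli. Since $Y$ is the expanding coordinate of the next saddle, the arrival point is admissible. The choices of $h$, $h_1$ and $L$ use only data at $\varepsilon=0$. ∎

*Proof of Theorem 1.* By (9), $\tau_\pm$ are positive and of order $\eta_2$. By (12), a sufficiently negative $\ell$ then decreases at each passage, and the Lemma applies indefinitely. At fixed $\varepsilon$, one round maps $\ell$ to $\sigma\ell+O(1)$. So $\ell\to-\infty$, the trajectory converges to the cycle, and the ratio of durations tends to $\sigma$.

The sign of $\theta$ never changes. The connection $\Gamma_2$ preserves the sign of $n_3$ and gives $n_2$ that of $I_2\theta n_3$. The connection $\Gamma_3$ preserves the sign of $n_2$ and gives $n_3$ that of $I_3\theta n_2$. Each round therefore multiplies both signs by $\mathrm{sgn}(I_2I_3)=-\mathrm{sgn}(\gamma J)$. If $\gamma J<0$, they are unchanged. If $\gamma J>0$, both are reversed, which is the action of the reflection in $x$, and the lead changes.

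It remains to recover the translations. Suppose that $u$ and $v$ are real on $\Gamma_2$, which ends at $v=0$. On $\Gamma_3$, the amplitude $u$ is then real and $v$ imaginary, and this connection ends at $u=0$. On the next $\Gamma_2$ both are imaginary. Successive rounds thus differ by an odd power of $s$, which supplies the shifts by $T/2$ and by $\pm\lambda/2$ in $y$.

The original phase of $C$ changes at a rate with the parity of $\theta$. This rate is $O(|\theta|+|n_2n_3|)=O(|\theta|)$, and its integral over a round tends to zero. The change in the phase of $D$ only moves the axis of the reflection, that is, $x_0$. This proves (1).

Finally, the connection from the hexagons enters the box around $M_-$ along $X=Y=\theta=0$. Open sets of admissible points accumulate on it, and their backward orbits pass arbitrarily close to the hexagons. ∎

*Proof of Theorem 2.* By (9), the map from $(\beta_0,\beta_1)$ to $\varepsilon^{-4}(\tau_+,\tau_-)$ is a small smooth perturbation of an invertible affine map. The stated choice is therefore possible. Applying (12) at $M_+$ and then at $M_-$ gives

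$$\ell\mapsto\sigma\ell+(\sigma-1)\ln\eta_2+\frac{\tau_-}{e_-}\ln\frac{\eta_3}{\eta_2}+O(\eta_2)=\sigma\ell-\kappa,$$

where $\kappa=\varepsilon^4[\,|\ln\varepsilon|+O(1)]/e_-$. Thus $\kappa$ lies between two positive bounds $\kappa_1<\kappa_2$ of this form, independent of $\sigma$.

Consider the admissible points near $M_+$ with $n_3=h_1$, $\theta>0$, $I_2n_2>0$ and $\kappa_1\le(1-\sigma)|\ell|\le\kappa_2$. They form a closed topological ball, on which the Lemma applies when $1-\sigma$ is small. One round followed by the reflection in $x$ maps this ball continuously into itself. Brouwer's theorem gives a fixed point.

The argument of Theorem 1 now gives (1) and the bound on $y_0$, and (12) gives (10). The solution has $\theta\ne0$ and never meets the invariant set $n_2=n_3=0$, so it has no instantaneous symmetry.

For stability we use the Sternberg–Takens theorem [4]: near a nonresonant saddle, a smooth family of flows has $C^3$ linearizing coordinates that are also $C^3$ in the parameters. Averaging over the finite symmetry group makes them equivariant. Constants may now depend on $\varepsilon$ but not on $\sigma$, and $\asymp$ means equality of moduli up to such constants.

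Follow the limit cycle through either linear chart, keeping the names $X,Y,\theta,r$. The passage time in (12) shows that $X\asymp e^{\ell}$ on entry. On exit, the distance from the subspace $Y=\theta=0$ is $\asymp e^{\sigma_\pm\ell}$, again by (12). Since $Y\asymp e^{c_\pm\ell/e_\pm}$ is much smaller, we have $\theta\asymp e^{\sigma_\pm\ell}$ on exit, and hence $\theta\asymp e^\ell$ on entry.

Take $(\ln|\theta|,X/\theta,r)$ as coordinates on the entry section. The linear flow gives

$$\ln|\theta_{\rm out}|=\sigma_\pm\ln|\theta|+(\sigma_\pm-1)\ln|X/\theta|+\text{const}.$$

The exit values of $Y/\theta$, $\theta$ and $r$ are $O(e^{\chi\ell})$ for some $\chi>0$, together with their first derivatives. The map along the connection preserves $Y=\theta=0$, so it multiplies $(Y,\theta)$ by a $C^2$ matrix function. Both entries of the second column of this matrix are bounded away from zero, because $X\asymp\theta\asymp\theta_{\rm out}$ at the next entry.

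Hence, up to $C^1$ errors $O(e^{\chi\ell})$, the next $\ln|\theta|$ is $\ln|\theta_{\rm out}|$ plus a constant, and the next $X/\theta$ and $r$ are constants. The Jacobian of a full round therefore has one eigenvalue $\sigma+O(e^{\chi\ell})$, and its others tend to zero. Since $e^{\chi\ell}\le e^{-\chi\kappa_1/(1-\sigma)}\ll1-\sigma$, all lie inside the unit circle. ∎

The hypotheses of Theorem 1 are compatible with full Euclidean symmetry. We show this with a model equation designed for the purpose, in the spirit of [5]. Set $k=1$. Let $\Pi_j$ be a smooth radial Fourier filter equal to 1 on $|\mathbf k|^2=j$ and to 0 on the other shells of the grid. With $H=\Pi_1\psi$, $E=\Pi_{3/4}\psi$ and $W=\Pi_1(H^5)/30$, let the real envelope $\psi$ obey

$$\begin{aligned}
\partial_t\psi={}&-(\nabla^2+1)^2(\nabla^2+\tfrac34)^2\psi+\varepsilon^2(H+100E)+W\\
&-\Pi_1\big[H\,\Pi_4(H^2)+0.35\,E\,\Pi_{1/4}(HE)-(0.7H-W)\,\Pi_3(E^2)\big]\\
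&-\Pi_{3/4}\big[50\,E\,\Pi_0(E^2)+0.75\,E\,\Pi_3(H^2)\big].
\end{aligned}$$

In the $A$ equation, the three cubic products give $|A|^2A$, $|D|^2A+D^2B$ and $D^2B$. In the $D$ equation, the two products give $2|D|^2D$ and $2A\bar B\bar D$. The four modes thus obey (2) exactly, with the coefficients (6), $\alpha=1$ and $\gamma=-1$, and all other modes decay. Since $J<0$, this equation alternates with the symmetry (1) for every small $\varepsilon$.

The cycle reproduces the order of events reported in [2]. The hexagons are a saddle outside the cycle and decay to pmg stripes. Along $\Gamma_2$ one oblique mode leads the other, and along $\Gamma_3$ they return together. A plot against $|A|-|B|$ therefore shows two loops, visited in turn. The shift $y_0$ is pinned near $\lambda/2$ by the operation $s$. No such rule fixes $x_0$, because the phase of the beads moves along $\Gamma_3$ by $-\frac12\int qSn_2\,dt$ at leading order, in opposite directions on successive rounds.

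The simulation was run 47% above onset, however, and we have not proved that its attractor is the continuation of ours. It also shows a rise and fall of $|D|$, which is almost absent for the simple coefficients (6). The identification can be tested. Simulations constrained to twofold rotation symmetry should carry pmg stripes to a pmm quasi-hexagon, with the lagging oblique mode passing through zero. Simulations constrained to a mirror in $y$ should carry them back.

The closest earlier theory is the $2:\sqrt3$ mode interaction of Castro, Labouriau and Podvigina [6,7], which contains the cubic part of (2) as a subsystem. Their heteroclinic network joins rolls and patchwork quilts, whereas ours joins mixed states of all four modes. Robust cycles in mode interactions with $O(2)$ symmetry appear in [8,9], and the role of $\alpha$ in selecting hexagons is classical [10]. The condition $\sigma>1$ agrees with the stability criterion of Krupa and Melbourne [11]. The limit cycle arises in a resonance bifurcation of the kind studied in [12,13]. The new elements here are the cycle itself, the obstruction (3), the sign rule $\gamma J>0$ that selects the observed symmetry, and the proof that the resonance can be supercritical.

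We have shown that alternation between quasi-hexagons and beaded stripes, with the symmetry (1), is robust behavior of four interacting subharmonic modes. The cubic terms build the cycle, the fifth-order term makes it attracting, and one seventh-order coefficient decides whether the oblique modes take turns. The theorems apply to any system whose amplitude equations have these symmetries and satisfy the stated conditions.

&nbsp;

[1] M. Faraday, Phil. Trans. R. Soc. Lond. **121**, 299 (1831).

[2] N. Périnet, D. Juric and L. S. Tuckerman, Phys. Rev. Lett. **109**, 164501 (2012); arXiv:1205.0507.

[3] J. W. Swift, Nonlinearity **1**, 333 (1988).

[4] S. Sternberg, Amer. J. Math. **80**, 623 (1958); F. Takens, Topology **10**, 133 (1971).

[5] A. M. Rucklidge and M. Silber, SIAM J. Appl. Dyn. Syst. **8**, 298 (2009).

[6] S. B. S. D. Castro, I. S. Labouriau and O. Podvigina, Dyn. Syst. **25**, 359 (2010).

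[7] O. Podvigina, S. B. S. D. Castro and I. S. Labouriau, arXiv:1712.04270.

[8] D. Armbruster, J. Guckenheimer and P. Holmes, Physica D **29**, 257 (1988).

[9] P. Hirschberg and E. Knobloch, Nonlinearity **11**, 89 (1998).

[10] M. Golubitsky, J. W. Swift and E. Knobloch, Physica D **10**, 249 (1984).

[11] M. Krupa and I. Melbourne, Ergod. Th. Dynam. Sys. **15**, 121 (1995).

[12] R. Driesse and A. J. Homburg, J. Differential Equations **246**, 2681 (2009).

[13] C. M. Postlethwaite and J. H. P. Dawes, arXiv:0906.4591.
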